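\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cost}{\operatorname{cost}}

\title{How Dimension Limits the Approximation of Oblique Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblique decision tree classifies points of $\mathbb{R}^d$ by recursively cutting along arbitrary hyperplanes.
Finding a smallest such tree for given training data has been known since 1995 to be NP-hard for $d=3$, but its approximability in fixed dimension has remained open.
We determine the best achievable exponent up to a constant factor.
If the optimum size is $s$, standard methods find a tree of size $O((s\log s)^d)$ in polynomial time.
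We prove that, for every fixed $d\ge 6$ and $\varepsilon\in(0,1)$, finding one of size $s^{\lfloor d/6\rfloor+1-\varepsilon}$ is NP-hard.
We deduce that the smallest binary space partition of disjoint simplices in $\mathbb{R}^8$ is NP-hard to approximate within a polynomial factor.
\end{abstract}

\section{Introduction}

Each inner node of an oblique decision tree compares a linear combination of the features with a threshold.
Such trees can be much smaller than trees that look at one feature at a time, and heuristics for building them have long been in use~\cite{MKS}.
The underlying optimization problem is \textsc{Minimum Oblique Tree Size}: given a set $E\subseteq\mathbb{R}^d$ of $n$ examples and labels $\lambda\colon E\to\{0,1\}$, find an oblique tree with the fewest inner nodes that classifies all examples correctly.

When $d$ grows with the input, this problem and its relatives are hard to approximate.
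Grigni, Mirelli, and Papadimitriou~\cite{GMP} derived polynomial inapproximability for oblique trees from graph coloring, and strong lower bounds are known for Boolean features~\cite{HJLT,ABFKP,KST}.
These reductions need an unbounded number of features, and fixing $d$ can change the picture entirely: for axis-parallel cuts, Kobourov et al.~\cite{Kob} compute an exact optimum in $O(n^{2d+1}d)$ time.
For oblique cuts, the fixed-dimensional case was raised by Murthy, Kasif, and Salzberg~\cite{MKS}, and Goodrich et al.~\cite{GMOS} showed that exact minimization is NP-hard for $d=3$.
To our knowledge, even a constant-factor approximation in every fixed dimension has not been ruled out.

We ask how small a tree can be found in polynomial time when $d$ is fixed and the optimum size is~$s$.
As a baseline, a routine hitting-set argument gives size $O((s\log 2s)^d)$ (Proposition~\ref{prop:alg}).
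We prove three lower bounds.

Our main result is that the exponent must be linear in $d$.
For every $d\ge6$, it is NP-hard to distinguish optimum size at most $s$ from optimum size greater than $s^{\lfloor d/6\rfloor+1-\varepsilon}$ (Theorem~\ref{thm:main}).
Thus six features already force an almost quadratic loss, and rule out an approximation ratio of $n^\gamma$ for some $\gamma>0$.

The second result locates the source of the hardness.
Our small trees need only \emph{interval tests} $a\le x_i\le a'$, whereas our lower bound holds against polynomial tests of any fixed degree (Theorem~\ref{thm:core}).
In particular, allowing two-sided instead of one-sided thresholds turns the polynomial-time problem of~\cite{Kob} into one that is hard to approximate within a polynomial factor, with just three features.

The third result concerns binary space partitions (BSPs), which recursively cut space until given disjoint objects are separated.
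Their worst-case size has been studied extensively since the work of Paterson and Yao~\cite{PY}; see the survey~\cite{Toth}.
Less is known about finding the best BSP for a given input.
De Berg and Khosravi~\cite{dBK} proved NP-hardness for segments in the plane when every cut must contain an input segment.
We show that, with unrestricted cuts, the minimum size is NP-hard to approximate within a polynomial factor in every dimension from eight on (Theorem~\ref{thm:bsp}).

Altogether, unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time guarantee for oblique trees is $s^{\Theta(d)}$.
We do not determine the constant in the exponent, which lies between $1/6$ and $1$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base two.
Examples have integer coordinates, encoded in binary.
Hidden constants may depend on fixed parameters such as $d$ and $\varepsilon$.

A \emph{test of degree $\Delta$} is an inequality $f(x)\le0$, where $f$ is a real polynomial of degree at most $\Delta$.
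An interval test is a test of degree two.
A \emph{decision tree} is a binary tree with a test at each inner node and a label at each leaf.
It is a tree \emph{for $(E,\lambda)$} if every $x\in E$ reaches a leaf labeled $\lambda(x)$, and its \emph{size} is the number of inner nodes.
It is \emph{oblique} if all tests have degree one.
The minimum size of an oblique tree for $(E,\lambda)$ is $\opt(E,\lambda)$.

A \emph{monotone circuit} $G$ consists of input gates and of AND and OR gates of fan-in two, and it has an output gate~$o$.
The \emph{level} of a gate is the length of a longest path to it from an input.
Each gate has a list of \emph{requirements}: an input has none, $h\wedge h'$ has the two requirements $\{h\}$ and $\{h'\}$, and $h\vee h'$ has the single requirement $\{h,h'\}$.
A set of gates is \emph{closed} if it meets every requirement of each of its members.
Unions of closed sets are closed.
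A \emph{derivation} of $g$ is a closed set containing~$g$.
The true gates under any assignment form a closed set.
Conversely, making the inputs in a closed set true makes all its gates true.

We use the following case of the expander construction of Guruswami, Umans, and Vadhan.

\begin{theorem}[{\cite[Theorem 1.3]{GUV}}]\label{thm:guv}
For all integers $\nu$ and $K$ with $2\le K\le2^\nu$ there is a polynomial-time computable map $\Gamma\colon\{0,1\}^\nu\times[D]\to[W]$, with $D=O((\nu\log K)^2)$ and $W\le D^2K^2$, such that $|\Gamma(A\times[D])|\ge KD/2$ for every set $A$ of $K$ strings.
\end{theorem}

\section{Algorithm}

The upper bound is a standard application of geometric hitting sets, included for comparison.

\begin{proposition}\label{prop:alg}
For fixed $d$, an oblique tree for $(E,\lambda)$ of size $O((s\log 2s)^d)$ can be computed in polynomial time, where $s=\opt(E,\lambda)\ge1$.
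\end{proposition}
\begin{proof}
Compute one halfspace for each of the $O(n^d)$ subsets of $E$ that a halfspace can cut off.
For each pair of differently labeled examples, form the set of those halfspaces that contain exactly one of the two.
The tests of an optimal tree yield a hitting set of size at most $s$ for this set system.
Any $j$ halfspaces induce $O(j^d)$ membership patterns on points, and hence $O(j^{2d})$ on pairs, so the system has bounded VC-dimension.
For such systems, the algorithm of Br\"onnimann and Goodrich~\cite{BG} finds a hitting set of size $h=O(s\log2s)$ in polynomial time.

Test these $h$ halfspaces in turn along every branch, skipping those that do not split the current examples.
The leaves correspond to the $O(h^d)$ membership patterns, and examples with the same pattern have the same label.
\end{proof}

\section{Approximation lower bound}

In this section we prove our main result.

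\begin{theorem}\label{thm:main}
Fix $d\ge6$ and $\varepsilon\in(0,1)$, and let $r=\lfloor d/6\rfloor+1$.
Given $(E,\lambda)$ in $\mathbb{R}^d$ and an integer $s$, it is NP-hard to distinguish $\opt(E,\lambda)\le s$ from $\opt(E,\lambda)>s^{r-\varepsilon}$.
This holds even if $|E|\le s^{O(1)}$ and every $d+1$ examples are affinely independent.
\end{theorem}

We obtain it by lifting the following statement to a space of at least twice the dimension.

\begin{theorem}\label{thm:core}
Fix integers $r,\Delta\ge2$ and $\varepsilon\in(0,1)$, and let $k=3(r-1)$.
From a Boolean formula $\varphi$ one can compute in polynomial time an instance $(X,\lambda)$ in $\mathbb{R}^k$ and an integer $s$, with $|X|\le s^{O(1)}$, such that the following hold.
If $\varphi$ is satisfiable, then $(X,\lambda)$ has a tree of size at most $s$ that uses only interval tests.
Otherwise, every tree for $(X,\lambda)$ with tests of degree $\Delta$ has size greater than $s^{r-\varepsilon}$.
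\end{theorem}

\emph{Outline.}
We turn $\varphi$ into a monotone circuit whose output has a short derivation if $\varphi$ is satisfiable, and only very long ones otherwise.
An example lists up to $k$ gates, each with a suggested label, and the lowest gate is right.
A tree that follows a derivation from the bottom up can trust the first suggestion it finds, so it is just a path.
Without a short derivation, a small tree has to ask about gates prematurely, and the branches it opens are hard again.
Every symbol has $S$ copies on each axis, so $r$ nested branchings cost about $S^r$ nodes.
Two of our devices, separating consecutive choices by dummies and making a premature cut duplicate later work, appear for axis-parallel cuts in the reduction of Kobourov et al.~\cite{Kob}.

\medskip
\emph{Circuits.}
We need a gap of arbitrary polynomial degree for the size of derivations.
The related problem of minimizing the number of true inputs is well studied~\cite{DS,ABMP,Marx,GLRZ}.
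We prove the form we need from Theorem~\ref{thm:guv} and two known tools: hashing inside monotone circuits, as used by Marx~\cite{Marx}, and self-composition, as used by Alekhnovich et al.~\cite{ABMP}.

\begin{lemma}\label{lem:circuit}
Fix an integer $c\ge1$.
From a formula $\varphi$ one can compute in polynomial time an integer $m$ with $|\varphi|\le m\le|\varphi|^{O(1)}$ and a monotone circuit $G$, all of whose levels are less than $m$, with the following properties.
If $\varphi$ is satisfiable, then the output has a derivation of size at most $m$.
Otherwise, all its derivations have size at least $m^c$.
\end{lemma}
\begin{proof}
Regard $\varphi$ as a formula in $N=|\varphi|$ variables; by padding, $N$ is sufficiently large.
Take $\Gamma$ from Theorem~\ref{thm:guv} with $\nu=N+1$ and $K=2N^{6c}$, so that $D\le N^3$.
We apply $\Gamma$ to strings of length at most $N$ by prepending $0\cdots01$.

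Introduce inputs $y_1,\dots,y_W$.
Given an assignment to them, let $A_0$ consist of the empty string, and put
\[
A_{i+1}=\{\beta a:\ \beta\in A_i,\ a\in\{0,1\},\ y_{\Gamma(\beta a,e)}\text{ is true for all }e\in[D]\}.
\]
Call the assignment \emph{sparse} if fewer than $N^{6c}$ inputs are true.
In that case $|A_i|<K$ for all $i\le N$, by expansion.
We first build a monotone circuit with constants that, on sparse assignments, decides whether $A_N$ contains a satisfying assignment of $\varphi$.

Let $P$ be the set of the first $NK^2$ primes, and read strings as binary numbers.
A difference of two distinct members of $A_i$ has fewer than $N$ prime divisors.
Hence, for a sparse assignment and each $i$, reduction modulo some $p\in P$ is injective on $A_i$.
For all $p\in P$, residues $v$ modulo $p$, $l\in[i]$, and $b\in\{0,1\}$, stage $i$ of the circuit has gates that, on sparse assignments, compute
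\[
t_{p,v}=\bigl(\exists\beta\in A_i:\ \beta\bmod p=v\bigr),\qquad
t_{p,v,l,b}=\bigl(\exists\beta\in A_i:\ \beta\bmod p=v\text{ and }\beta_l=b\bigr).
\]
In stage $0$ these are constants.

Suppose that stage $i$ is built, and let $f$ be a predicate on $\{0,1\}^i$ given by a Boolean circuit of polynomial size.
Push its negations to the inputs, which at most doubles its size.
Replace each literal ``$\beta_l=b$'' by $t_{p,v,l,b}$, and take the AND of the result with $t_{p,v}$.
Call the resulting gate $[f]_{p,v}$.
By monotonicity, it is true whenever some $\beta\in A_i$ with residue $v$ satisfies $f$.
If $p$ is injective on $A_i$, then the converse holds too: when $t_{p,v}$ is true, the literals describe the unique $\beta\in A_i$ with residue $v$.

Now, for a predicate $f$ on $\{0,1\}^{i+1}$, consider
\begin{equation}\label{eq:stage}
\bigwedge_{p\in P}\ \bigvee_{v}\ \bigvee_{a\in\{0,1\}}
\Bigl([f(\,\cdot\,a)]_{p,v}\wedge\bigwedge_{e\in[D]}\ \bigvee_{w\in[W]}\bigl(y_w\wedge[\Gamma(\,\cdot\,a,e)=w]_{p,v}\bigr)\Bigr).
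\end{equation}
If some $\beta a\in A_{i+1}$ satisfies $f$, then \eqref{eq:stage} is true, as we can take $v=\beta\bmod p$ for each $p$.
Conversely, if \eqref{eq:stage} is true, then the conjunct of an injective $p$ exhibits such a string $\beta a$.
So every gate of stage $i+1$ can be computed by an instance of \eqref{eq:stage}.
The output is the instance with $i=N-1$ and $f=\varphi$.
Each stage adds polynomially many gates.

Replace the constant $1$ by a new input and the constant $0$ by an AND of $N^{6c}$ new inputs, and reduce all fan-ins to two.
Let $C$ be the resulting circuit and $Z$ its number of gates.
If $\varphi$ is satisfiable, make true the input replacing $1$ and the $\Gamma$-neighbors of all nonempty prefixes of a satisfying assignment.
These are at most $1+ND\le N^5$ inputs, so the assignment is sparse and $C$ accepts.
If $\varphi$ is unsatisfiable, then $C$ rejects every assignment with fewer than $N^{6c}$ true inputs.
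Indeed, the gate replacing $0$ is then false, and the input replacing $1$ can only lower the output.

Finally, choose a constant $\kappa$ with $\kappa Z\le N^\kappa$.
Let $C_1=C$, and obtain $C_{j+1}$ from $C$ by identifying each input with the output of a private copy of $C_j$.
Put $G=C_\kappa$ and $m=N^{6\kappa}$.
Then $|G|\le(2Z)^\kappa$, and all levels are less than $\kappa Z\le m$.
Let $m_j$ be the minimum size of a derivation of the output of $C_j$.
If $\varphi$ is satisfiable, then $m_1\le Z$ and $m_{j+1}\le Z+N^5m_j$, so $m_\kappa\le\kappa ZN^{5\kappa}\le m$.
Otherwise $m_1\ge N^{6c}$, and a derivation in $C_{j+1}$ contains derivations of the outputs of at least $N^{6c}$ disjoint copies of $C_j$.
Thus $m_\kappa\ge N^{6c\kappa}=m^c$.
\end{proof}

Let $\alpha=\lceil r/\varepsilon\rceil$, and apply Lemma~\ref{lem:circuit} with $c=(\alpha+2)r(r+1)$.
By padding $\varphi$ we may assume that $m$ exceeds any given constant.
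Set
\[
S=m^\alpha,\qquad s=4kSm.
\]

\emph{Words.}
We define an ordered alphabet $\Sigma$.
Take the symbols $(g,b)$ for all gates $g$ and bits $b$, sorted first by the level of $g$ and then by $b$, with ties broken arbitrarily.
Between every two consecutive symbols insert a new symbol, called a \emph{blank}.
A word $y\in\Sigma^k$ \emph{has label $b$} if it satisfies two conditions.
\begin{itemize}
\item[(L1)] If $y$ contains a blank, then it contains $(o,b)$.
\item[(L2)] If $y$ contains $(g,1-b)$, then $g$ has a requirement $F$ such that $y$ contains $(h,b)$ for every $h\in F$.
\end{itemize}
Some words have no label.
A word with label $b$ contains a non-blank symbol, by (L1).
By (L2), all its non-blank symbols of minimum level carry the bit $b$.
In particular, no word has both labels.

\medskip
\emph{Coordinates and examples.}
Let $L=S|\Sigma|$.
Divide $[L]$ into $S$ consecutive \emph{blocks} of length $|\Sigma|$, and identify each block with $\Sigma$ in order.
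A vector $u\in[L]^k$ is thereby the same as a \emph{block vector} in $[S]^k$ together with a word in $\Sigma^k$.
Put $M=7\Delta kL$ and
\[
x(u)=\bigl(2^{Mu_1},\,2^{M^2u_2},\,\dots,\,2^{M^ku_k}\bigr).
\]
The set $X$ consists of the points $x(u)$ whose word has a label, and $\lambda$ assigns this label.
All coordinates have polynomially many bits, the construction takes polynomial time, and $|X|\le L^k\le s^{O(1)}$.

The points $x(u)$ form a stretched grid, in the spirit of Bukh, Matou\v{s}ek, and Nivasch~\cite{BMN}.
On this grid a polynomial test is no stronger than a constant number of axis-parallel comparisons.
To make this precise, call $(i,a)$ a \emph{break} of a polynomial $f$ if there are $u,u'\in[L]^k$ that agree outside coordinate $i$, have $u_i=a$ and $u'_i=a+1$, and satisfy $\operatorname{sign}f(x(u))\ne\operatorname{sign}f(x(u'))$.

\begin{lemma}\label{lem:breaks}
There is a constant $B=B(k,\Delta)$ such that every polynomial of degree at most $\Delta$ has at most $B$ breaks.
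\end{lemma}
\begin{proof}
We use induction on the number of variables occurring in $f$.
A polynomial with at most one nonzero term has no breaks.
For two distinct nonzero terms of $f$, the logarithm of the ratio of their absolute values at $x(u)$ has the form
\[
\ell(u)=\ell_0+\sum_{l\in[k]} e_lM^lu_l,
\]
where $\ell_0$ is real and the $e_l$ are integers in $[-\Delta,\Delta]$, not all zero.
Call $(i,a)$ \emph{critical} if, for some pair of terms with $e_i\ne0$, there is $u\in[L]^k$ with $u_i=a$ and $|\ell(u)|\le2\Delta M^i$.

To count the critical pairs, fix two terms and an index $i$ with $e_i\neq0$, and suppose that $|\ell(u)|,|\ell(w)|\le2\Delta M^i$.
The indices $l<i$ contribute at most $2\Delta LM^{i-1}\le M^i$ in absolute value to $\ell(u)-\ell(w)$.
After division by $M^i$ we get
\[
|e_i(u_i-w_i)+Mq|\le4\Delta+1
\]
for some integer $q$.
Since $M>\Delta L+4\Delta+1$, we have $q=0$, and so $|u_i-w_i|\le4\Delta+1$.
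Hence there are at most $k(\Delta+1)^{2k}(4\Delta+2)$ critical pairs.

Let $u,u'$ witness a break $(i,a)$, and suppose that no $(l,u_l)$ is critical.
For any two terms, $\ell(u')=\ell(u)+e_iM^i$.
If $e_i=0$, then $\ell(u')=\ell(u)$, and $|\ell(u)|>M$ because some other $e_l$ is nonzero.
If $e_i\ne0$, then $|\ell(u)|>2\Delta M^i$, so $\ell(u')$ has the same sign as $\ell(u)$ and $|\ell(u')|>M$.
Thus the same term is largest in absolute value at both points, and it exceeds every other term by a factor of more than $2^M>(\Delta+1)^k$.
Its coefficient determines the sign of $f$ at both points, a contradiction.

So some $(l,u_l)$ is critical.
If $l=i$, then the break itself is critical.
Otherwise it is also a break of the polynomial obtained by substituting $2^{M^lu_l}$ for $x_l$.
There are boundedly many such polynomials, and each has fewer variables than $f$.
This completes the induction.
\end{proof}

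\emph{Correctness.}
We treat the two cases of Theorem~\ref{thm:core} in turn.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $(X,\lambda)$ has a tree of size at most $s$ that uses only interval tests.
\end{lemma}
\begin{proof}
Let $U$ be a derivation of $o$ with $|U|\le m$.
We give a list of tests, each with an answer; the tree returns the answer of the first test that succeeds.

In the first phase, go through the gates $g\in U$ by increasing level.
For each bit $b$, coordinate $i$, and block $j$, test whether $u_i$ is the position of $(g,b)$ in block $j$, with answer $b$.
In the second phase, go through the levels of $G$ in increasing order.
For each $b$, $i$, and $j$, test whether $u_i$ lies in the shortest interval of block $j$ that contains all symbols $(g,b)$ of the current level, with answer $b$.
The other symbols of this interval are blanks.
Each phase has at most $2kSm$ tests, and they are interval tests because $x_i$ increases with $u_i$.

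Consider an example whose word $y$ has label $b$.
Suppose that its first successful test belongs to the first phase and finds $(g,1-b)$.
The requirement given by (L2) meets $U$ in a gate $h$ of lower level, so an earlier test would have found $(h,b)$.
Hence every answer in the first phase is right.
If no test of the first phase succeeds, then $y$ does not contain $(o,b)$, and by (L1) it has no blank.
The second phase then stops at a symbol of minimum level in $y$, which carries the bit $b$.
\end{proof}

For the other case we use an adversary in the style of Prover--Delayer games~\cite{PI}, together with the heavy--light decomposition of trees~\cite{ST}.

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, then every tree for $(X,\lambda)$ with tests of degree $\Delta$ has size greater than $s^{r-\varepsilon}$.
\end{lemma}
\begin{proof}
Suppose that $T$ is such a tree of size $t\le s^{r-\varepsilon}$.
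At each inner node, choose a child whose subtree has at most half of the node's leaves.
Call this child \emph{light} and the other one \emph{heavy}.
A path from the root enters at most $\log(t+1)$ light children.
A node \emph{marks} $(i,j)$ if its polynomial has a break $(i,a)$ with $a$ in block $j$.
For a leaf $z$, let $J_i(z)$ be the set of all $j$ such that $(i,j)$ is marked by a node at which the path to $z$ turns to the light child.
By Lemma~\ref{lem:breaks}, $|J_i(z)|\le B\log(t+1)$.
We will show the following.
\begin{quote}
$(*)$ For every block vector $(j_1,\dots,j_k)$ there is a leaf $z$ such that $j_i\in J_i(z)$ for at least $r$ indices $i$.
\end{quote}
One leaf serves at most $2^k(B\log(t+1))^rS^{k-r}$ of the $S^k$ block vectors, so $(*)$ gives
\[
m^{\alpha r}=S^r\le2^k(t+1)(B\log(t+1))^r=O\bigl(m^{(\alpha+1)(r-\varepsilon)}\log^rm\bigr).
\]
As $(\alpha+1)(r-\varepsilon)\le\alpha r-\varepsilon$, this is false for large $m$.
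It remains to prove $(*)$.

\smallskip
\emph{The state of the adversary.}
Fix a block vector, and identify each word, labeled or not, with its grid point in these blocks.
At each inner node, the breaks divide $\Sigma$, in each coordinate, into intervals that we call \emph{pieces}.
The test is constant on every product of pieces.
If coordinate $i$ has more than one piece, then the node marks $(i,j_i)$.
Over all coordinates, at most $2B$ pieces consist of a single symbol, and every other piece contains a blank.

Let the \emph{gate of} a symbol $(g,b)$ be $g$, and let the gate of a blank be $o$.
For a closed set $Q$, define $\cost(g\mid Q)$ as the minimum of $|U\setminus Q|$ over all derivations $U$ of $g$.
Adding $q$ gates to $Q$ lowers this cost by at most $q$.
If $\cost(g\mid Q)\ge2$, then $g\notin Q$ and some requirement of $g$ is disjoint from $Q$, since otherwise $Q\cup\{g\}$ would be closed.
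Put
\[
\Lambda=2Bt+2,\qquad\theta_p=\Lambda^{r-p}\quad(0\le p\le r).
\]
For large $m$ we have $\Lambda\le m^{(\alpha+2)r}$, and hence $\cost(o\mid\emptyset)\ge m^c\ge\Lambda\theta_0$.

We walk down $T$ and maintain a closed set $Q$ and a set $I\subseteq[k]$ of \emph{fixed} coordinates, each with an assigned symbol.
Both sets are initially empty, and the coordinates outside $I$ are \emph{free}.
A word is \emph{alive} if it has the assigned symbols on $I$ and the gates of its other symbols lie outside $Q$.
We maintain two invariants:
\begin{itemize}
\item[(a)] Every alive word reaches the current node.
\item[(b)] For each $i\in I$, the pair $(i,j_i)$ is marked by a node at which we turned to the light child.
\end{itemize}
We stop when $|I|\ge r$ or when we reach a leaf.

\smallskip
\emph{One step.}
Let $p=|I|<r$, and call a symbol \emph{expensive} if its gate $g$ has $\cost(g\mid Q)>\theta_p$.
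The step below adds at most $2B\theta_p$ gates to $Q$.
There are at most $t$ steps, so at all times
\begin{equation}\label{eq:output}
\cost(o\mid Q)\ge(\Lambda-2Bt)\theta_0=2\theta_0 .
\end{equation}
In particular, blanks are always expensive.
Consider the words that have the assigned symbols on $I$ and expensive symbols in all free coordinates.

If one of these words $y$ goes to the light child, then fix every free coordinate that has more than one piece to its symbol in $y$, and move to the light child.
The words that are now alive were alive before, and they lie in the same product of pieces as $y$.
So (a) and (b) are preserved.

Otherwise all these words go to the heavy child.
For each single-symbol piece in a free coordinate whose symbol is not expensive, add to $Q$ a derivation of its gate that has at most $\theta_p$ new gates.
Then move to the heavy child.
To check (a), take a word that is still alive.
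Each of its free symbols that forms a piece by itself was expensive at the start of the step, since its gate would otherwise now be in $Q$.
Each of its other free symbols can be replaced by a blank of the same piece without changing the outcome of the test.
So the word goes to the heavy child.

\smallskip
\emph{The end of the walk.}
If we stop with $|I|\ge r$, then by (b) any leaf at or below the current node satisfies $(*)$.
Suppose instead that we reach a leaf with $|I|\le r-1$.

A symbol assigned in a step that began with $|I|=p$ had cost greater than $\theta_p=\Lambda\theta_{p+1}$ at that time.
All later steps began with $|I|\ge p+1$, so together they added at most $2Bt\theta_{p+1}$ gates.
The gate of the symbol therefore still has cost at least two.
For each assigned symbol $(g,\cdot)$ choose a requirement of $g$ disjoint from $Q$.
For each assigned blank choose $\{o\}$, which is disjoint from $Q$ by \eqref{eq:output}.
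Let $F$ be the union of the chosen sets.
Since $k=3(r-1)$, we have $|F|\le2|I|\le k-|I|$.

For $b\in\{0,1\}$, form a word $y^b$ as follows.
Keep the assigned symbols, write the symbols $(h,b)$ with $h\in F$ into distinct free coordinates, and fill the remaining coordinates with $(o,b)$.
Blanks and symbols with bit $1-b$ occur only in fixed coordinates, so $y^b$ satisfies (L1) and (L2) by the choice of $F$.
Thus $y^0$ and $y^1$ are examples with different labels.
Both are alive, so they reach the same leaf, a contradiction.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:core}.
To pass to oblique trees, we put each coordinate on a parabola and perturb along the moment curve.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the instance constructed above for $\Delta=d$, and note that $2k\le d$.
Let $\tau(x)=x_1+\dots+x_k$.
Since $M>L$, the binary expansion of $\tau(x(u))$ determines $u$.
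Let $\tau_*$ be the maximum of $\tau$ on the grid, put $H=\tau_*^{d^2}$, and define
\[
\psi(x)=H\cdot(x_1,x_1^2,\dots,x_k,x_k^2,0,\dots,0)+\bigl(\tau(x),\tau(x)^2,\dots,\tau(x)^d\bigr)\in\mathbb{Z}^d .
\]
For $d+1$ distinct grid points, the determinant with rows $(1,\psi(x))$ is congruent modulo $H$ to a Vandermonde determinant $V$ with $0<|V|\le\tau_*^{d(d+1)/2}<H$.
Their images are therefore affinely independent, and in particular $\psi$ is injective on the grid.
Let $E=\psi(X)$, with the inherited labels.

Composing an oblique test with $\psi$ gives a test of degree $d$.
So $\opt(E,\lambda)>s^{r-\varepsilon}$ if $\varphi$ is unsatisfiable.
For the satisfiable case, consider an interval test $a\le x_i\le a'$ whose endpoints are grid coordinates.
At $z=\psi(x)$, the affine function
\[
z_{2i}-(a+a')z_{2i-1}+H(aa'-\tfrac12)
\]
differs from $H\bigl((x_i-a)(x_i-a')-\frac12\bigr)$ by at most $3\tau_*^d<H/2$.
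The product $(x_i-a)(x_i-a')$ is at most $0$ inside the interval and at least $1$ outside it.
Hence the sign of the affine function decides the interval test, and Lemma~\ref{lem:yes} gives $\opt(E,\lambda)\le s$.
\end{proof}

\section{Binary space partitions}

The input now consists of pairwise disjoint rational simplices, called \emph{objects}, each of lower dimension than the ambient space.
We identify objects with their relative interiors.
A BSP is a binary tree in which every node has an open convex \emph{cell}.
The cell of the root is the whole space, each inner node divides its cell by a hyperplane, and the cell of each leaf meets at most one object.
A node \emph{splits} an object if its hyperplane meets the object inside the cell without containing it.
As in~\cite{PY}, the \emph{size} is the number of resulting fragments, which is the number of objects plus the number of splits.

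\begin{theorem}\label{thm:bsp}
For every fixed dimension of at least eight there is $\gamma>0$ such that the minimum size of a BSP for $N$ disjoint simplices is NP-hard to approximate within $N^\gamma$.
\end{theorem}

The reduction uses two crossing families of segments, a device known from the quadratic lower bounds of Chazelle~\cite{Cha} and Paterson and Yao~\cite{PY}.

\begin{lemma}\label{lem:bsp}
Fix $d$, and let $(E,\lambda)$ have $n$ examples in $\mathbb{Z}^d$, every $d+1$ of which are affinely independent.
In polynomial time one can construct $2n^2$ disjoint simplices in $\mathbb{R}^{d+2}$ whose minimum BSP size $\sigma$ satisfies
\[
\frac{n^2\opt(E,\lambda)}{2d+1}\le\sigma\le n^2(\opt(E,\lambda)+2).
\]
\end{lemma}
\begin{proof}
Let $\rho\ge1$ be an integer bound on the Euclidean norms of the examples, and put
\[
\eta=\frac1{d!\,(4\rho)^d},\qquad R=1+\frac{2\rho}{\eta},\qquad\delta=\frac1{20R}.
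\]
At most $d$ examples lie within distance $\eta$ of any hyperplane.
Otherwise $d+1$ of them would span a simplex of volume at least $1/d!$ and at most $2\eta(2\rho)^{d-1}<1/d!$.
Let $\Omega\subseteq\mathbb{R}^d$ be an open simplex containing the closed ball of radius $\rho+1$ around the origin.

We write points as $(x,w)\in\mathbb{R}^d\times\mathbb{R}^2$.
For each $z\in[n]^2$, create a \emph{plate} $\Omega\times\{z\}$.
For each $p\in E$ and $j\in[n]$, create a \emph{rod}: it is $\{p\}\times(0,n+1)\times\{j+\delta\}$ if $\lambda(p)=0$, and $\{p\}\times\{j+\delta\}\times(0,n+1)$ if $\lambda(p)=1$.
These objects have pairwise disjoint closures.

\smallskip
\emph{Upper bound.}
Take an optimal tree, shift its hyperplanes slightly so that they avoid $E$, and extend them along $\mathbb{R}^2$.
This cuts each plate into at most $\opt(E,\lambda)+1$ fragments and splits no rod.
In each resulting cell all rods are parallel, say to the $w_1$-axis.
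The hyperplanes $w_2=j+\delta/2$ and $w_2=j+1/2$ divide the cell into layers that contain only plates or only rods.
The plates of a layer are separated by the hyperplanes $w_1=j+1/2$, and the rods of a layer by hyperplanes that depend only on $x$.
None of these cuts splits an object.

\smallskip
\emph{Lower bound.}
Take a BSP of size $\sigma$.
At each leaf that meets an object, add a hyperplane containing this object; this causes no split.
Now each fragment is the intersection of an object with the cell of a node whose hyperplane contains it.
For $z\in[n]^2$, let $f_z$ be the number of fragments of the plate at $z$.
Let $c_z$ be the number of splits of rods at points $(p,w)$ with $\|w-z\|<1/2$.
Then $\sum_z(f_z+c_z)\le\sigma$, so it suffices to prove $\opt(E,\lambda)\le(2d+1)(f_z+c_z)$ for every $z$.

The nodes that split the plate at $z$ induce an oblique tree $T_z$ in $\mathbb{R}^d$ of size $f_z-1$, whose leaves correspond to the fragments of the plate.
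Call an example \emph{deep} if its distance from every hyperplane of $T_z$ exceeds $\eta$.
At most $d(f_z-1)$ examples are not deep.
Fix a fragment $\Phi$, and let $P$ be the set of deep examples $p$ with $(p,z)\in\Phi$.
We claim that, for one of the two labels, every example of $P$ with this label has a rod with a split counted by $c_z$.

Assume $P\ne\emptyset$, and consider the path from the root to the node of $\Phi$.
Write the hyperplane of each node on the path as the zero set of
\[
h(x,w)=\langle a,x\rangle+\langle b,w\rangle+h_0,
\]
where $h=0$ on $\Phi$ at the last node and $h>0$ on $\Phi$ at the others.
For $p\in P$, the fragment contains the $d$-dimensional ball of radius $\eta$ around $(p,z)$, so $h(p,z)\ge\eta\|a\|$.
Consequently,
\begin{equation}\label{eq:compare}
0\le h(p',z)\le h(p,z)+2\rho\|a\|\le R\,h(p,z)\qquad\text{for all }p,p'\in P.
\end{equation}
Let $v$ be the first node on the path at which $h(p,z)\le2\delta\|b\|$ for some $p\in P$; the last node has this property.
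At $v$ we have $b\ne0$, because either $h(p,z)>0$, or $v$ is the last node and $a=0$.

Put $z'=z+(\delta,\delta)$.
For each $p\in P$, the point $(p,z')$ lies on a rod of $p$.
It also lies in the cell of $v$, since $h(p,z')>2\delta\|b\|-\sqrt2\delta\|b\|\ge0$ at all earlier nodes.
At $v$, inequality \eqref{eq:compare} gives $|h(p,z')|\le4R\delta\|b\|$ for all $p\in P$.
By symmetry, assume $|b_1|\ge\|b\|/\sqrt2$.
For each $p\in P$ with label $0$, the rod through $(p,z')$ then crosses the hyperplane of $v$ at a point $(p,w)$ with $\|w-z'\|\le6R\delta=0.3$.
Take the first node on the path whose hyperplane meets the segment from $(p,z')$ to $(p,w)$.
This node is $v$ or an ancestor of $v$, its cell contains the segment, and its hyperplane does not contain the rod.
So it splits the rod on this segment.
As $\|z'-z\|<0.1$, the split is counted by $c_z$, which proves the claim.

Give each leaf of $T_z$ the label opposite to the one in the claim.
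Then $T_z$ misclassifies at most $d(f_z-1)+c_z$ examples.
Each of them can be isolated by two further parallel cuts.
Thus $\opt(E,\lambda)\le f_z-1+2d(f_z-1)+2c_z\le(2d+1)(f_z+c_z)$.
\end{proof}

Apply Lemma~\ref{lem:bsp} to the instances of Theorem~\ref{thm:main} with $\varepsilon=1/2$.
The bounds on the BSP size in the two cases differ by a factor of at least $s^{3/2}/((2d+1)(s+2))=\Omega(\sqrt s)$, and there are $2n^2\le s^{O(1)}$ objects.
This proves Theorem~\ref{thm:bsp}.

\section{Conclusion}

In fixed dimension, an oblique tree of size polynomial in the optimum can be found efficiently, but the degree of the polynomial must be linear in $d$ unless $\mathrm{P}=\mathrm{NP}$.
The exact degree remains open.
Our factor of six has two sources: each coordinate fixed by the adversary may need two more to keep both labels possible, and each coordinate needs two dimensions to make interval tests linear.
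The reduction also leaves open the approximability of oblique trees for $d\le5$ and of BSPs below dimension eight.
Finally, Lemma~\ref{lem:breaks} relies on coordinates with polynomially many bits, and we do not know whether the same lower bound holds for coordinates with $O(\log n)$ bits.

\end{document}
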